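\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\def\CC{\mathbb{C}}\def\HH{\mathbb{H}}\def\RR{\mathbb{R}}\def\ZZ{\mathbb{Z}}
\def\SL{\mathrm{SL}}\def\fa{\mathfrak{a}}\def\fb{\mathfrak{b}}
\def\be{\mathbf{e}}\def\bc{\mathbf{c}}\def\im{\operatorname{Im}}

\begin{document}

\title{Zagier duality and Poincar\'e series in every real weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For positive integers $k$, Choi and Lim constructed a unique grid of vector-valued forms of weights $k+2$ and $-k$ on an $H$-group and described it by Poincar\'e series. We treat every real $k$ and every unitary multiplier system. A grid exists exactly when there is no nonzero holomorphic modular form of weight $-k$ and dual type. A canonical grid with harmonic weak Maass forms on both sides always exists. The description by Poincar\'e series holds for all $k>-1$: summed over the dilates of almost any ellipse, these series converge locally uniformly. This fails at $k=-1$, where logarithmic means still converge. We obtain exact formulas of Rademacher type in every real weight, including weight one.
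\end{abstract}

\maketitle

\section{Introduction}\label{section1}

In his work on singular moduli \cite{Zag}, Zagier found two bases of weakly holomorphic modular forms, of weights $1/2$ and $3/2$, whose tables of Fourier coefficients are negative transposes of each other. This \emph{Zagier duality} is not tied to integral or half-integral weight. For any real $k$, the forms
\begin{equation}\label{example}
\begin{aligned}
E_4\,\eta^{2k-4}&=q^{(k-2)/12}+(244-2k)\,q^{(k+10)/12}+\cdots,\\
E_4E_6\,\eta^{-2k-20}&=q^{-(k+10)/12}-(244-2k)\,q^{-(k-2)/12}+\cdots
\end{aligned}
\end{equation}
have weights $k+2$ and $-k$ and show the same pattern.

Bringmann and Ono \cite{BO} proved the duality for Maass--Poincar\'e series of half-integral weight. Guerzhoy \cite{Gue} organized it into \emph{grids} for $\SL_2(\ZZ)$, and Cho and Choie \cite{CC} treated Weil representations. Choi and Lim \cite[Theorem 1.2]{CL} proved that there is a unique vector-valued grid on any $H$-group when $k$ is a positive integer and the representation is unitary and diagonal on parabolic elements, and they expressed it by Poincar\'e series. Griffin, Jenkins and Molnar \cite{GJM} proved a duality for row-reduced weakly holomorphic bases, with weights in $\frac12\ZZ$ and finite multipliers, on groups commensurable with $\SL_2(\ZZ)$.

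For $k\le0$ the Poincar\'e series do not converge absolutely. Cheng and Duncan \cite{CD} showed that Rademacher series satisfy the duality whenever they converge, and pointed out the growing difficulty of convergence as the weight approaches one. The range $k>0$ goes back to Niebur \cite{Nie2}. For $k=0$ see \cite{DF,Wha}, and for $k=-1/2$ see \cite{BO,CD} and the recent vector-valued results for the metaplectic group in \cite{JU,JJ}. For scalar forms on the modular group, Knopp \cite{Kno} obtained convergent coefficient formulas for $k>-2/3$, and Pribitkin \cite{Pri} reached $k>-1$ with formulas involving the analytic continuation of Selberg's Kloosterman zeta function.

In this paper we decide the existence of grids for all real $k$, prove that the series themselves converge in the whole range $k>-1$, and settle the endpoint $k=-1$.

We begin with notation. Write $\tau=u+iv$ and $e(x)=e^{2\pi ix}$. Let $\Gamma\subset\SL_2(\RR)$ be an $H$-group, that is, a cofinite Fuchsian group with cusps, containing $-I_2$. A \emph{multiplier system} of weight $w\in\RR$ is a map $\rho:\Gamma\to\mathrm U(p)$ such that $\rho(\gamma)(c\tau+d)^w$ is a cocycle which is trivial at $-I_2$. Then $\bar\rho$ is a multiplier system of weight $2-w$. A function $f:\HH\to\CC^p$ is \emph{automorphic} if $f(\gamma\tau)=\rho(\gamma)(c\tau+d)^wf(\tau)$ for all $\gamma\in\Gamma$.

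For each class of cusps $\fa$ choose $\gamma_\fa\in\SL_2(\RR)$ with $\gamma_\fa\infty=\fa$ which conjugates the stabilizer of $\fa$ to $\Gamma_\infty=\{\pm\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right):n\in\ZZ\}$. After conjugating $\Gamma$, any preferred cusp is $\infty$, with $\gamma_\infty=I_2$. The function $f_\fa=(c\tau+d)^{-w}f(\gamma_\fa\tau)$, where $(c,d)$ is the lower row of $\gamma_\fa$, satisfies $f_\fa(\tau+1)=T_\fa f_\fa(\tau)$ with $T_\fa$ unitary. Fix an orthonormal eigenbasis of each $T_\fa$. An \emph{index} $\alpha$ consists of a cusp $\fa$, a vector $\be_\alpha$ of this basis, and a real \emph{frequency} $\nu_\alpha$ with $T_\fa\be_\alpha=e(\nu_\alpha)\be_\alpha$. Put
\[q^\alpha=e(\nu_\alpha\tau)\be_\alpha,\qquad q^{-\alpha}=e(-\nu_\alpha\tau)\overline{\be_\alpha}.\]
The $-\alpha$ are the indices for $\bar\rho$.

We write $M^!_{w,\rho}\supset M_{w,\rho}\supset S_{w,\rho}$ for the weakly holomorphic, holomorphic and cusp forms. The space $M^{(2)}_{w,\rho}$ of square-integrable holomorphic forms is $S_{w,\rho}$ if $w\ge1$ and $M_{w,\rho}$ if $w<1$. Let $\xi_wf=2iv^w\overline{\partial f/\partial\bar\tau}$ and $D=(2\pi i)^{-1}\partial/\partial\tau$. Let $H^*_{w,\rho}$ be the space of harmonic weak Maass forms $f$ with $\xi_wf\in M^{(2)}_{2-w,\bar\rho}$. We record the holomorphic parts of all the $f_\fa$ together as $f^+=\sum_\alpha c_f(\alpha)q^\alpha$, and we write $f^+(\tau)$ for the one at $\infty$. The \emph{constant term} of $f$ is the vector $\bc(f)=(c_f(\alpha))_{\nu_\alpha=0}$.

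\begin{dfn}\label{grid}
A \emph{grid} of weight $k+2$ and type $\rho$ consists of forms $f_\alpha\in M^!_{k+2,\rho}$ for $\nu_\alpha\le0$, and $G_\beta\in H^*_{-k,\bar\rho}$ with $\xi_{-k}G_\beta$ cuspidal for $\nu_\beta>0$, such that
\[f_\alpha^+=q^\alpha+\sum_{\nu_\beta>0}a(\alpha,\beta)q^\beta,\qquad
G_\beta^+=q^{-\beta}+\sum_{\nu_\alpha\le0}b(\beta,\alpha)q^{-\alpha},\qquad a(\alpha,\beta)=-b(\beta,\alpha).\]
\end{dfn}

For $\gamma\in\gamma_\fa^{-1}\Gamma$, let $\rho_\fa(\gamma)$ be the unitary matrix with $f_\fa(\gamma\tau)=\rho_\fa(\gamma)(c\tau+d)^{k+2}f(\tau)$ for all automorphic $f$. The Poincar\'e series of an index $\alpha$ at $\fa$ is
\begin{equation}\label{poincare}
P_\alpha(\tau)=P_{\alpha,\rho}(\tau)=\sum_{\gamma\in\Gamma_\infty\backslash\gamma_\fa^{-1}\Gamma}\frac{e(\nu_\alpha\gamma\tau)}{(c\tau+d)^{k+2}}\,\rho_\fa(\gamma)^{-1}\be_\alpha .
\end{equation}
For $z\in\HH$, the \emph{$z$-order} arranges its terms by increasing $|cz+d|$. Thus the lower rows are exhausted by the dilates of an ellipse.

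\begin{thm}\label{main1}
Let $k$ be any real number and $\rho$ a multiplier system of weight $k+2$.
\begin{enumerate}
\item A grid exists if and only if $M_{-k,\bar\rho}=0$. It is then unique.
\item Let $k>-1$. For almost every $z$, all the series $P_\alpha(\tau)$ converge in the $z$-order, locally uniformly in $\tau$. If the grid exists, then
\[f_\alpha=P_\alpha,\qquad \xi_{-k}G_\beta=\frac{(4\pi\nu_\beta)^{k+1}}{\Gamma(k+1)}P_\beta,\]
and $D^{k+1}G_\beta=(-\nu_\beta)^{k+1}P_{-\beta,\bar\rho}$ when $k$ is an integer.
\item Let $k=-1$ and suppose that no frequency is zero. If $\nu_\alpha<0$, then $P_\alpha(z)$ diverges in the $z$-order for almost every $z$.
\end{enumerate}
\end{thm}

The obstruction in (1) disappears if both families may be harmonic. The two weights then play symmetric roles, so we may assume $k\ge-1$.

\begin{dfn}
For $k>-1$, a \emph{mock grid} is defined as in Definition \ref{grid}, but with $f_\alpha\in H^*_{k+2,\rho}$. For $k=-1$ we also allow $f_\alpha$ a constant term, we define $f_\alpha$ and impose the duality only for $\nu_\alpha<0$, and we require $\bc(f_\alpha)\perp\bc(M_{1,\rho})$ and $\bc(G_\beta)\perp\bc(M_{1,\bar\rho})$. A mock grid is \emph{normalized} if $f_\alpha\perp S_{k+2,\rho}$ and $G_\beta\perp M^{(2)}_{-k,\bar\rho}$ for the regularized Petersson product.
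\end{dfn}

\begin{thm}\label{main2}
For every $k\ge-1$ and every $\rho$, the mock grids form a nonempty affine space over $S_{k+2,\rho}\otimes M^{(2)}_{-k,\bar\rho}$. Exactly one is normalized. It satisfies
\begin{equation}\label{shadows}
(g,\xi_{-k}G_\beta)=c_g(\beta)\quad(g\in S_{k+2,\rho}),\qquad (h,\xi_{k+2}f_\alpha)=c_h(-\alpha)\quad(h\in M^{(2)}_{-k,\bar\rho}).
\end{equation}
If $k$ is an integer, then $D^{k+1}G_\beta=(-\nu_\beta)^{k+1}f_{-\beta,\bar\rho}$, where $f_{-\beta,\bar\rho}$ belongs to the normalized mock grid of type $\bar\rho$. If $k>-1$, then for almost every $z$ the sums in the $z$-order satisfy $P_\alpha(z)=f_\alpha(z)$ and the formula for $\xi_{-k}G_\beta$ in Theorem \ref{main1}.
\end{thm}

Formulas for Fourier coefficients come from Rademacher's order of summation. Let $P_\alpha(\tau;X)$ be the part of \eqref{poincare} with $|c|\le X$. If $k=-1$, the sum over $d$ is taken symmetrically.

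\begin{thm}\label{main3}
Let $f_\alpha$ belong to the normalized mock grid. All limits below are locally uniform in $\tau$.
\begin{enumerate}
\item If $k>-1$, then $P_\alpha(\tau;X)\to f_\alpha^+(\tau)$ as $X\to\infty$ outside a set $E$ with $\int_EdX/X<\infty$. The Ces\`aro means $X^{-1}\int_1^XP_\alpha(\tau;x)\,dx$ converge to $f^+_\alpha(\tau)$ without an exceptional set.
\item If $k>-2/3$, one can take $E=\emptyset$.
\item If $k=-1$, then
\[f_\alpha^+(\tau)=\lim_{X\to\infty}\frac1{\log X}\int_1^XP_\alpha(\tau;x)\frac{dx}x .\]
If moreover no frequency is zero, the Ces\`aro means have no locally uniform limit.
\end{enumerate}
\end{thm}

For $\beta$ at $\infty$ and $c>0$, define the Kloosterman sum
\[S_{\alpha\beta}(c)=\sum_\gamma\langle\rho_\fa(\gamma)^{-1}\be_\alpha,\be_\beta\rangle\, e\Big(\frac{\nu_\alpha a+\nu_\beta d}{c}\Big),\]
where $\gamma$ runs over representatives of $\Gamma_\infty\backslash\gamma_\fa^{-1}\Gamma/\Gamma_\infty$ with lower left entry $c$.

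\begin{cor}\label{main4}
For $k\ge-1$, the normalized mock grid satisfies
\[a(\alpha,\beta)=-b(\beta,\alpha)=2\pi i^{-k-2}\Big|\frac{\nu_\beta}{\nu_\alpha}\Big|^{\frac{k+1}2}\sum_{c>0}\frac{S_{\alpha\beta}(c)}c\,I_{k+1}\Big(\frac{4\pi}c\sqrt{|\nu_\alpha\nu_\beta|}\Big),\]
where the series is summed as in Theorem \ref{main3}. For $\nu_\alpha=0$, the factor $|\nu_\alpha|^{-(k+1)/2}I_{k+1}(\cdot)$ is read as its limit.
\end{cor}

Every element of $H^*_{w,\rho}$ is a combination of members of a mock grid and a holomorphic modular form (Proposition \ref{construct}). So the corollary gives exact formulas, modulo $M_{w,\rho}$, in every real weight $w$.

\begin{rmk}
\begin{enumerate}
\item For $k>0$ we have $M_{-k,\bar\rho}=0$, so Theorem \ref{main1} contains the theorem of \cite{CL}, with the character absorbed into $\rho$. There only indices at $\infty$ label the forms; our proof of (1) applies unchanged to that version. The vanishing of $G^+_\beta$ at other cusps in \cite{CL} has to be read as the absence of poles, since the constant terms there are, up to sign, coefficients of Eisenstein series.
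\item Our conditions at $-I_2$ cost nothing. If $-I_2\notin\Gamma$, adjoin it. If the cocycle is nontrivial at $-I_2$, restrict to its fixed space, where all automorphic functions take their values.
\item We do not prove that $E$ can be removed for $-1<k\le-2/3$. That would give $\sum_{c\le X}S_{\alpha\beta}(c)=o(X^{k+2})$, which as $k\to-1$ is a bound of Linnik--Selberg strength. The threshold $-2/3$ reflects the exponent $4/3$ of \cite{GS,Goo}.
\end{enumerate}
\end{rmk}

\begin{exa}
Let $-1\le k\le0$, and let $\rho$ be the multiplier system of $\eta^{2k-4}$ on $\SL_2(\ZZ)$. Multiplying and dividing by $\eta^{2k-4}$ shows that $M_{-k,\bar\rho}=0$ and $S_{k+2,\rho}=0$. Hence the grid exists and begins with \eqref{example}. For $k>-1$, the form $E_4\eta^{2k-4}$ is the sum of its Poincar\'e series. For $E_4/\eta^6$ the series diverges, so the range in Theorem \ref{main1}(2) cannot include its endpoint.
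\end{exa}

In section \ref{section2} we construct harmonic weak Maass forms, continue the Poincar\'e series analytically, and prove the estimate behind Theorem \ref{main1}(2). Section \ref{section3} treats Kloosterman zeta functions. The main results are proved in section \ref{section4}.

\section{Vector-valued modular forms}\label{section2}

From now on $w=k+2$. We use the following standard facts (see \cite[Chapter 2]{Iwa}). By Shimizu's lemma, the nonzero lower left entries in $\gamma_\fa^{-1}\Gamma\gamma_\fb$ satisfy $|c|\ge1$, so the regions $v>1$ at the cusps embed disjointly in $\Gamma\backslash\HH$. There are $O(X^2)$ double cosets with $0<c\le X$. Any orbit has $O(1+1/y)$ points in $[0,1]\times[y,\infty)$.

\subsection{Harmonic weak Maass forms}
A harmonic weak Maass form is a smooth automorphic function which is $O(e^{Cv})$ at each cusp and is annihilated by
\[\Delta_w=-\xi_{2-w}\xi_w=-v^2(\partial_u^2+\partial_v^2)+iwv(\partial_u+i\partial_v).\]
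We put $(f,g)=\int_{\Gamma\backslash\HH}\langle f,g\rangle v^{w-2}du\,dv$, regularized by cutting off the cusps at a height which tends to infinity. If $f\in H^*_{w,\rho}$ and $h=\xi_wf$, then at each cusp $f=f^++f^-$ with
\begin{equation}\label{minus}
f^-=-\sum_{\nu_\alpha\le0}\overline{c_h(-\alpha)}\Big(\int_v^\infty y^{-w}e^{4\pi\nu_\alpha y}dy\Big)q^\alpha .
\end{equation}
Frequency zero occurs here only if $w>1$. Hence $f^-\to0$ as $v\to\infty$, and $(f,g)$ exists for $g\in M^{(2)}_{w,\rho}$. The next lemma adapts arguments of Borcherds \cite{Bor} and Bruinier and Funke \cite{BF}.

\begin{lem}\label{pairing}
\begin{enumerate}
\item For $f\in H^*_{w,\rho}$ and $g\in H^*_{2-w,\bar\rho}$,
\[\sum_\alpha c_f(\alpha)c_g(-\alpha)=(g,\xi_wf)+(f,\xi_{2-w}g).\]
\item Let $h\in M^{(2)}_{2-w,\bar\rho}$ and let $(x_\alpha)_{\nu_\alpha\le0}$ be finitely supported. There is $f\in H^*_{w,\rho}$ with $\xi_wf=h$ and $c_f(\alpha)=x_\alpha$ for $\nu_\alpha\le0$ if and only if $\sum x_\alpha c_g(-\alpha)=(g,h)$ for all $g\in M_{2-w,\bar\rho}$.
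\end{enumerate}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{pairing}]
The invariant form ${}^tf\,g\,d\tau$ has differential
\[-\big(\langle g,\xi_wf\rangle v^{-w}+\langle f,\xi_{2-w}g\rangle v^{w-2}\big)du\wedge dv.\]
By Stokes' theorem, the right side of (1) is $\lim_{v\to\infty}\sum_\fa\int_0^1{}^tf_\fa\, g_\fa\,du$. The holomorphic parts give the left side. Each non-holomorphic part tends to zero and meets only nonnegative frequencies of the other function, which remain bounded. This proves (1) and the necessity in (2).

For the sufficiency, take a smooth automorphic $f_0$ which, high in each cusp, is $\sum x_\alpha q^\alpha$ plus the series \eqref{minus}. Then $r=\xi_wf_0-h$ has compact support modulo $\Gamma$, and the same computation gives $(g,r)=0$ for all $g\in M_{2-w,\bar\rho}$.

Suppose first that $\Gamma$ has no elliptic elements. The local holomorphic automorphic functions with only positive frequencies at the cusps are the sections of a vector bundle on the compactified curve. The global sections of its Serre dual are $M_{2-w,\bar\rho}$. By Serre duality, $v^{-w}\bar r\,d\bar\tau$ is $\bar\partial$-exact. So there is a smooth section $f_1$ with $\xi_wf_1=r$. Near the cusps it is holomorphic with positive frequencies, and we take $f=f_0-f_1$.

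In general, pass to a normal subgroup of finite index without elliptic elements. Taking traces shows that $r$ is orthogonal to its holomorphic forms too. Find $f_1$ for this subgroup and average it over the cosets.
\end{proof}

The constant terms of types $\rho$ and $\bar\rho$ are paired by $\bc(f)\cdot\bc(g)=\sum_{\nu_\alpha=0}c_f(\alpha)c_g(-\alpha)$. Let $U,U'$ be subspaces which are each other's annihilators, and put
\[N=\{g\in M_{w,\rho}:\bc(g)\in U\},\qquad N'=\{h\in M_{2-w,\bar\rho}:\bc(h)\in U'\}.\]

\begin{prop}\label{construct}
Suppose that $N$ and $N'$ consist of square-integrable forms. For every finitely supported $(x_\alpha)_{\nu_\alpha\le0}$ there is $f\in H^*_{w,\rho}$ with
\[\xi_wf\in N',\qquad c_f(\alpha)=x_\alpha\quad(\nu_\alpha<0),\qquad \bc(f)-(x_\alpha)_{\nu_\alpha=0}\in U.\]
The solutions form a coset of $N$. In particular, exactly one is orthogonal to $N$.
\end{prop}

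\begin{proof}[\bf Proof of Proposition \ref{construct}]
Choose $h\in N'$ such that the functional $g\mapsto(g,h)-\sum x_\alpha c_g(-\alpha)$ on $M_{2-w,\bar\rho}$ vanishes on $N'$. It then depends only on $\bc(g)$ modulo $U'$, so it equals $\mathbf y\cdot\bc(g)$ for some $\mathbf y\in U$. Apply Lemma \ref{pairing}(2) to $x+\mathbf y$.

If $f$ is a solution for $x=0$ and $h=\xi_wf$, then $(h,h)=\bc(f)\cdot\bc(h)=0$ by Lemma \ref{pairing}(1). Hence $f\in N$.
\end{proof}

For $w\ge1$ we make the following \emph{standard choice}. If $w>1$, take $U=0$. If $w=1$, take $U=\bc(M_{1,\rho})^\perp$ and $U'=\bc(M_{1,\bar\rho})^\perp$. These are each other's annihilators, because $\bc(M_{1,\rho})$ and $\bc(M_{1,\bar\rho})$ are, by Lemma \ref{pairing}(2) with $h=0$. In both cases
\[N=S_{w,\rho},\qquad N'=M^{(2)}_{2-w,\bar\rho}.\]
Let $f_\alpha\perp N$ be the solution with data $q^\alpha$. Exchanging the two weights, let $G_\beta\perp N'$ be the solution with data $q^{-\beta}$.

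\subsection{Vector-valued Poincar\'e series}
We recall from \cite{Roe} (see also \cite[Chapter 9]{Hej}) that $\Delta_w$ is nonnegative and essentially self-adjoint on smooth automorphic functions of compact support modulo $\Gamma$, with kernel $M^{(2)}_{w,\rho}$. Its essential spectrum lies in $[(w-1)^2/4,\infty)$ and is empty if no frequency is zero.

For the rest of sections \ref{section2} and \ref{section3}, let $w\ge1$ and fix an index $\alpha$, of frequency $\nu$. If $w=1$, assume $\nu<0$. For an index $\beta$ at $\fb$, write
\[f[\beta](v)=\int_0^1\langle f_\fb(u+iv),\be_\beta\rangle e(-\nu_\beta u)\,du.\]
Let $\Theta[\phi]$ be the series \eqref{poincare} formed with $\phi(v)e(\nu u)$ in place of $e(\nu\tau)$. Comparison with the Eisenstein series shows that $v^{w/2}\Theta[\phi]$ is bounded if $\phi$ vanishes for large $v$ and $\phi\ll v^a$ with $w+2a>2$. For $\beta$ at $\infty$ of frequency $\mu$, unfolding gives
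\begin{align}
(\Theta[\phi],g)&=\int_0^\infty\phi(v)\overline{g[\alpha](v)}\,v^{w-2}dv,\label{unfold1}\\
\Theta[\phi][\beta](v)&=\delta_{\alpha\beta}\phi(v)+\sum_{c>0}\frac{S_{\alpha\beta}(c)}{c^w}\int_\RR\tau^{-w}\phi\Big(\frac v{c^2|\tau|^2}\Big)e\Big(-\frac{\nu u}{c^2|\tau|^2}-\mu u\Big)du.\label{unfold2}
\end{align}

Let $s=\sigma+it$, $\lambda_s=s(s+w-1)$ and $\sigma_0=(1-w)/2$. Following Niebur \cite{Nie1} and Fay \cite{Fay}, put
\[\phi_s(v)=v^se^{-2\pi\nu v}\sum_{j\ge0}\frac{(s)_j}{(2s+w)_j}\frac{(4\pi\nu v)^j}{j!}\qquad(\sigma>-w/2).\]
Then $\Delta_w+\lambda_s$ annihilates $\phi_s(v)e(\nu u)$, and $\phi_0(v)e(\nu u)=e(\nu\tau)$. Fix a smooth $\omega$ with $\omega=0$ on $(0,2]$ and $\omega=1$ on $[3,\infty)$. For $w+2\sigma>2$ let
\[F(s)=\Theta[\phi_s],\qquad W(s)=F(s)-\Theta[\omega\phi_s],\qquad\psi_s=-(\Delta_w+\lambda_s)\Theta[\omega\phi_s].\]
Thus $(\Delta_w+\lambda_s)W(s)=\psi_s$. The function $\psi_s$ is supported in $2\le v\le3$ at $\fa$ and is holomorphic for $\sigma>-w/2$. For $\sigma$ in a compact subset of $(-w/2,\infty)$, the ratios $(s+j)/(2s+w+j)$ are uniformly bounded. Hence, uniformly in $t$,
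\begin{equation}\label{seed}
\phi_s(v)=v^s(1+O(v))\quad(v\le3),\qquad\|\psi_s\|\ll1+|t|.
\end{equation}
Let $\|f\|_*$ be the $L^2$-norm with the measure multiplied by $1/v$ in the cusp regions $v>1$.

\begin{prop}\label{continue}
The function $W(s)$ continues meromorphically to $\sigma>-w/2$ in the norm $\|\cdot\|_*$, and it is regular at real $s\ge0$. For $\sigma_0<\sigma\le1$ and $t\ne0$,
\begin{equation}\label{resolvent}
W(s)=(\Delta_w+\lambda_s)^{-1}\psi_s,\qquad\|W(s)\|\ll\frac{1+|t|}{|t|(\sigma-\sigma_0)} .
\end{equation}
If $\nu\le0$, then $F(0)=f_\alpha$. If $\nu>0$, then $F(0)=\Gamma(w-1)(4\pi\nu)^{1-w}\xi_{2-w}G_\alpha$.
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{continue}]
We use a variant of the truncation method of Lax--Phillips and Colin de Verdi\`ere \cite{CdV}. Put $Y=4$. Consider automorphic functions $f$, locally in $H^1$, whose coefficients of frequency zero are constant for $v\ge Y$. Denote the vector of these constants by $\bc(f)$, and let $\Lambda f$ be $f$ with these terms deleted for $v>Y$. Let $\mathcal V$ be the space of such $f$ with
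\[\|f\|_{\mathcal V}^2=\|\xi_wf\|^2+\|\Lambda f\|^2<\infty.\]
This norm controls the zero-frequency coefficients and their derivatives on $[2,Y]$, hence $\bc(f)$. By ellipticity of $\bar\partial$ it controls all local $H^1$-norms. So $\mathcal V$ is a Hilbert space. The kernel of $\xi_w$ on it is $M_{w,\rho}$.

The map $\Lambda:\mathcal V\to L^2$ is compact. Indeed, let $a(v)$ be a coefficient of frequency $\mu\ne0$ with compact support in $v\ge y$, where $y$ is large. Its contribution to $\|\xi_wf\|^2$ is
\[\int|a'+2\pi\mu a|^2v^wdv\ge\int\Big(4\pi^2\mu^2-\frac{2\pi|\mu|w}v\Big)|a|^2v^wdv\gg y^2\int|a|^2v^{w-2}dv .\]
Using cutoffs with derivative $O(1/v)$, we see that the part of $\Lambda f$ above height $3y$ has norm $O(y^{-1}\|f\|_{\mathcal V})$. Rellich's theorem handles the rest.

It follows that the form
\[Q_s(f,g)=(\xi_wg,\xi_wf)+(s+w-1)\big\{s(\Lambda f,\Lambda g)+Y^{w-1}\langle\bc(f),\bc(g)\rangle\big\}\]
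is represented on $\mathcal V$ by the identity plus a compact operator which is entire in $s$. It is coercive for real $s>0$. The analytic Fredholm theorem gives a meromorphic $\widetilde W(s)\in\mathcal V$, regular for real $s>0$, with $Q_s(\widetilde W(s),g)=(\psi_s,g)$ for all $g\in\mathcal V$.

Multiply the zero-frequency terms of $\widetilde W(s)$ by $(v/Y)^{1-w-s}$ for $v>Y$. Integration by parts on $[Y,\infty)$ produces exactly the last term of $Q_s$, so the resulting function is a weak solution of $(\Delta_w+\lambda_s)f=\psi_s$. It is meromorphic in the norm $\|\cdot\|_*$ for $\sigma>-w/2$ and square-integrable for $\sigma>\sigma_0$. By self-adjointness it equals $W(s)$ for large real $s$, so it is the desired continuation. Self-adjointness, \eqref{seed} and $\im\lambda_s=2t(\sigma-\sigma_0)$ give \eqref{resolvent}.

We turn to $s=0$. For $g\in M_{w,\rho}$ and large $\sigma$, \eqref{unfold1} and integration by parts give
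\[(\psi_s,g)=\lambda_sJ(s)\overline{c_g(\alpha)},\qquad J(s)=\int_0^\infty(1-\omega)\phi_s\,e^{-2\pi\nu v}v^{w-2}dv.\]
By \eqref{seed}, $J(s)-(s+w-1)^{-1}$ is holomorphic for $\sigma>-w/2$. Therefore
\begin{equation}\label{key}
s(\Lambda\widetilde W(s),\Lambda g)+Y^{w-1}\langle\bc(\widetilde W(s)),\bc(g)\rangle=sJ(s)\overline{c_g(\alpha)}\qquad(g\in M_{w,\rho}).
\end{equation}
The right side is $O(s)$ near $0$; for $w=1$ it vanishes, since $\nu<0$.

Suppose that $\widetilde W$ has a pole at $0$ with leading coefficient $g\ne0$. Then $Q_0(g,g)=0$, so $g\in M_{w,\rho}$. Insert this $g$ in \eqref{key}. The most singular term gives $\bc(g)=0$. Dividing \eqref{key} by $s$ then gives $\|g\|=0$, a contradiction. So $W$ is regular at $0$.

The function $F(0)=\Theta[\omega\phi_0]+W(0)$ is harmonic, and $\xi_wF(0)$ is square-integrable by construction. The nonzero frequencies of $W(0)$ are square-integrable, and its zero frequencies are multiples of $v^{1-w}$ for $v>Y$. Hence $F(0)\in H^*_{w,\rho}$, and $c_{F(0)}(\beta)=\delta_{\alpha\beta}$ for $\nu_\beta<0$, and also for $\nu_\beta=0$ if $w>1$. If $w=1$, then \eqref{key} at $s=0$ gives $\bc(F(0))\in U$.

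For a cusp form $g$, \eqref{key} and \eqref{unfold1} show that $(g,F(0))=0$ if $\nu\le0$. So $F(0)=f_\alpha$ in that case. If $\nu>0$, they give
\[(g,F(0))=c_g(\alpha)\int_0^\infty e^{-4\pi\nu v}v^{w-2}dv.\]
Here $F(0)$ is a cusp form by Proposition \ref{construct}, and $(g,\xi_{2-w}G_\alpha)=c_g(\alpha)$ by Lemma \ref{pairing}(1). The last assertion follows.
\end{proof}

Since $(\Delta_w+\lambda_s)F(s)=0$, elliptic regularity shows that $F(s)$ is also meromorphic with values in $C^\infty(\HH)$.

\subsection{Incomplete Poincar\'e series}
In this subsection $1<w\le2$. Let $R=2i\partial_\tau+w'/v$ be the raising operator in weight $w'$. It commutes with the action of $\SL_2(\RR)$. For $z\in\HH$, $y=\im z$ and $|\zeta|<1$, put $\tau=z+2iy\zeta/(1-\zeta)$. Every holomorphic $h$ satisfies
\begin{equation}\label{taylor}
(1-\zeta)^{-w'}h(\tau)=\sum_{n\ge0}\frac{y^nR^nh(z)}{n!}\zeta^n .
\end{equation}
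This classical identity follows from Taylor's formula and $R^nh=\sum_j\binom nj(w'+j)_{n-j}v^{j-n}(2i)^jh^{(j)}$. Write $R^nq^\alpha/n!=v^{-n}\ell_{n,w'}(v)e(\nu u)\be_\alpha$. Cauchy's estimate in \eqref{taylor} gives, for every $0<r<1$,
\begin{equation}\label{laguerre}
\ell_{n,w'}(v)\ll_r(1-r)^{-w'}r^{-n}\qquad(v\le1,\ w'>0).
\end{equation}
Let $\Theta_n[\phi]$ be the series $\Theta[v^{-n}\phi]$ formed in weight $w+2n$. The proof of the following bound is a smoothing estimate in the manner of Kato \cite{Kat}.

\begin{prop}\label{orth}
There is $\delta>0$ such that, for every $0<r<1$, all $n\ge0$ and all bounded measurable $\phi$ with compact support in $(0,1]$,
\[\|\Theta_n[\phi]\|^2\ll_rr^{-2n}\int_0^1|\phi(v)|^2v^{2\delta}\frac{dv}v .\]
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{orth}]
Let $\lambda>0$ be a lower bound for $\Delta_w$ on $S_{w,\rho}^\perp$. Choose $0<\delta<(w-1)/2$ with $\delta(w-1)<\lambda/2$. By \eqref{unfold1} it suffices to prove
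\begin{equation}\label{dual}
\int_0^1\big|v^{w+n-1}g[\alpha](v)\big|^2v^{-2\delta}\frac{dv}v\ll_rr^{-2n}\|g\|^2
\end{equation}
for square-integrable $g$ of weight $w+2n$. Polynomial factors in $n$ can be absorbed by changing $r$.

In weight $w'$ we have $R^*R=\Delta_{w'}+w'$ and $RR^*=\Delta_{w'+2}$. By polar decomposition and induction, the $L^2$-space of weight $w+2n$ is the orthogonal sum of the spaces $R^{n-j}S_{w+2j,\rho}$, $0\le j\le n$, and an invariant space $\mathcal H_n$ on which
\[L_n:=\Delta_{w+2n}-n(n+w-1)\ge\lambda.\]
We check \eqref{dual} on each summand.

Let $g=R^mh$ with $h\in S_{w+2j,\rho}$ and $m=n-j$. Then $\|g\|^2=m!\,(w+2j)_m\|h\|^2\ge m!^2\|h\|^2$. Integrating over $y\le v\le y+1$ at $\fa$, with $y=(1-r)^{-2}$, gives $c_h(\alpha)\ll_r(1-r)^{2j}\|h\|$. By \eqref{laguerre},
\[v^{w+n-1}g[\alpha](v)=c_h(\alpha)\,m!\,v^{w+j-1}\ell_{m,w+2j}(v)\ll_rr^{-n}v^{w-1}\|g\|\qquad(v\le1),\]
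which implies \eqref{dual}.

Now let $g\in\mathcal H_n$. For $\sigma>1$, the Mellin transform of $(1-\omega)v^{w+n-1}\overline{g[\alpha]}$ is
\[\mathcal M(s)=(\Theta_n[(1-\omega)v^s],g).\]
Since $(s-n)(s+n+w-1)=\lambda_s-n(n+w-1)$, differentiation gives
\[(L_n+\lambda_s)\Theta_n[(1-\omega)v^s]=\Theta_n[\chi_s],\]
where $\chi_s$ is supported in $v\le3$ and $\chi_s\ll(1+n+|s|)v^{\sigma+1}$. So $\Theta_n[\chi_s]$ converges absolutely for $\sigma>-w/2$, and its norm is $O((1+n)(1+|t|))$ for $-\delta\le\sigma\le2$. The formula
\[\mathcal M(s)=\big(\Theta_n[\chi_s],(L_n+\overline{\lambda_s})^{-1}g\big)\]
continues $\mathcal M$ holomorphically to this strip. For $x\ge\lambda$, put $x'=x+\sigma(\sigma+w-1)\ge\lambda/2$ and $b=2\sigma+w-1\ge w-1-2\delta$. Then
\[\int_\RR\frac{(1+t^2)\,dt}{|x+\lambda_s|^2}=\int_\RR\frac{(1+t^2)\,dt}{(x'-t^2)^2+b^2t^2}=\frac\pi b\Big(1+\frac1{x'}\Big)\ll1 .\]
By the spectral theorem, $\int|\mathcal M(\sigma+it)|^2dt\ll(1+n)^2\|g\|^2$ uniformly in the strip. The Paley--Wiener theorem for strips now gives \eqref{dual}.
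\end{proof}

\section{Kloosterman zeta functions}\label{section3}

In this section $1\le w\le2$, and $\beta$ runs over the indices at $\infty$ of frequency $\mu\ge0$. Let $\mathcal K$ be the Hilbert space of sequences with norm $\|x\|^2=\sum_\beta(1+\mu)^{-6}|x_\beta|^2$. Define $Z(s),A(X)\in\mathcal K$ by
\[Z_\beta(s)=\sum_{c>0}\frac{S_{\alpha\beta}(c)}{c^{w+2s}}\quad(w+2\sigma>2),\qquad A_\beta(X)=\sum_{c\le X}\frac{S_{\alpha\beta}(c)}{c^w}.\]
We need the growth estimate of Goldfeld and Sarnak \cite{GS} for all signs of $\nu$ and uniformly in $\beta$.

\begin{lem}\label{zeta}
The function $Z(s)$ continues meromorphically to $\sigma>-w/2$. Its poles in $\sigma>\sigma_0$ are simple, real and nonpositive. The component $Z_\beta$ is regular at $0$ if $\mu>0$ or $w=1$. For every $t_0>0$,
\[\|Z(s)\|\ll\frac{|t|^{1/2}}{\sigma-\sigma_0}\qquad(\sigma_0<\sigma\le1,\ |t|\ge t_0).\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{zeta}]
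Apply \eqref{unfold2} to $W(s)$. With $y=v/(c^2|\tau|^2)$, \eqref{seed} gives
\[(1-\omega(y))\phi_s(y)\,e\Big(-\frac{\nu u}{c^2|\tau|^2}\Big)=y^s+O\Big(\frac{y^\sigma}{c^2|\tau|}\Big).\]
Hence
\begin{equation}\label{mainterm}
W(s)[\beta](v)=Z_\beta(s)\,\mathcal I_\mu(v,s)+O(v^{-w-\sigma}),
\end{equation}
where
\[\mathcal I_\mu(v,s)=i^{-w}v^{1-w-s}\int_\RR(1-ix)^{-w-s}(1+ix)^{-s}e(-\mu vx)\,dx.\]
The error term is holomorphic for $\sigma>-w/2$, and its bound is uniform in $t$ and $\beta$.

If $\mu>0$, integrate \eqref{mainterm} against $v^{w+s}e^{-2\pi\mu v}$ over $(0,\infty)$. If $\mu=0$, integrate it against $v^{w+s-1}$ over $[1,2]$. The error term contributes $O(1)$. The factor of $Z_\beta(s)$ becomes $i^{-w}(2\pi\mu)^{-2}C_2(s)$ and $i^{-w}C_0(s)$ respectively, where by Cauchy's beta integral
\[C_b(s)=\int_\RR(1-ix)^{-w-s}(1+ix)^{-b-s}dx=\frac{2^{2-w-b-2s}\pi\,\Gamma(w+b+2s-1)}{\Gamma(w+s)\Gamma(b+s)}.\]

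A point of imaginary part $v$ has height at most $\max(v,1/v)$ in every cusp. The facts at the start of section \ref{section2} therefore give
\[\int_y^{2y}|f[\beta](v)|^2v^{w-2}dv\ll(y+1/y)^2\|f\|_*^2 .\]
By Cauchy--Schwarz on dyadic intervals, the integral of the left side of \eqref{mainterm} converges for $\sigma>-w/2$ and is $O(\|W(s)\|_*)$, uniformly in $\beta$. This continues $Z$, with
\[Z_\beta(s)\ll(1+\mu)^2|C_b(s)|^{-1}(1+\|W(s)\|_*).\]
Stirling's formula gives $1/C_b(s)\ll|t|^{1/2}$ for $|t|\ge t_0$. In $\sigma>-w/2$ the function $1/C_b$ is holomorphic, apart from a simple pole at $0$ when $b=0$ and $w>1$. All assertions now follow from Proposition \ref{continue}.
\end{proof}

Let $Z^0$ be the constant Laurent coefficient of $Z$ at $0$. For $\mu>0$ put
\[\kappa_j(\mu)=\frac{(-2\pi i)^w\mu^{w-1}(-4\pi^2\nu\mu)^j}{j!\,\Gamma(w+j)}.\]
Put $\kappa_j(0)=0$, except that $\kappa_0(0)=-\pi i$ when $w=1$. For compact $K\subset\HH$, the map $\mathcal Tx=\sum_\beta\kappa_0(\mu)x_\beta q^\beta$ is bounded from $\mathcal K$ to $C(K)$.

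\begin{lem}\label{compare}
On $K$ we have $P_\alpha(\tau;X)-F(0)^+(\tau)=\mathcal T(A(X)-Z^0)+O(X^{-w})$ for $X\ge1$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{compare}]
Expand $e(\nu\gamma\tau-\nu a/c)$ in powers of $(\tau+d/c)^{-1}$ and use the Lipschitz summation formula. The coefficient of $q^\beta$ in $P_\alpha(\tau;X)$ is then
\begin{equation}\label{partial}
\delta_{\alpha\beta}+\sum_{j\ge0}\kappa_j(\mu)\sum_{c\le X}\frac{S_{\alpha\beta}(c)}{c^{w+2j}} .
\end{equation}
The two functions in the lemma have the same terms of negative frequency, and of frequency zero if $w>1$.

For the remaining $\beta$, apply \eqref{unfold2} to $F(s)$ at $v=1$, split off $Z_\beta(s)\mathcal I_\mu(1,s)$ as above, and let $s\to0^+$. We have $\mathcal I_\mu(1,s)\to\kappa_0(\mu)e^{-2\pi\mu}$. For $w=1$, this follows by integration by parts if $\mu>0$, and from $C_0(0)=\pi$ if $\mu=0$. The remainder converges absolutely, and at $s=0$ its integrand is $\tau^{-w}(e(-\nu/(c^2\tau))-1)e(-\mu u)$. Integrating termwise gives
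\[c_{F(0)}(\beta)=\delta_{\alpha\beta}+\sum_{j\ge0}\kappa_j(\mu)Z_\beta(j).\]
For $j\ge1$ the tail $c>X$ of $Z_\beta(j)$ is uniformly $O(X^{-w})$. Since $\sum_j|\kappa_j(\mu)|\ll e^{O(\sqrt\mu)}$, the lemma follows.
\end{proof}

\begin{lem}\label{meansquare}
Let $w>1$, and let $\sigma_1\in(\sigma_0,0)$ not be a pole of $Z$. Let $M(X)$ be the sum of the residues of $Z(s)X^{2s}/s$ in $\sigma>\sigma_1$. Then
\[\int_1^\infty\|A(X)-M(X)\|^2X^{-4\sigma_1}\frac{dX}X<\infty .\]
Moreover $M'(X)\ll1/X$, and $\mathcal T(M(X)-Z^0)\ll X^{-\epsilon}$ for some $\epsilon>0$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{meansquare}]
The function $Z$ is bounded for $\sigma\ge1$. By Lemma \ref{zeta} and the Phragm\'en--Lindel\"of principle, $\|Z(s)\|\ll|t|^\theta$ for $\sigma\ge\sigma_1$ and $|t|\ge1$, with some $\theta<1/2$. The integral $\int_1^\infty(A(X)-M(X))X^{-2s-1}dX$ equals $Z(s)/(2s)$ minus its principal parts in $\sigma>\sigma_1$. So it lies in the Hardy space of that half-plane, and the Paley--Wiener theorem gives the first claim.

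The function $M(X)-Z^0$ is a finite combination of negative powers of $X$ and of $\log X$. By Lemma \ref{zeta}, the coefficient of $\log X$ is supported on $\mu=0$, so $\mathcal T$ annihilates it.
\end{proof}

\section{Proofs of the main theorems}\label{section4}

We first prove convergence in the $z$-order, and then find the obstruction in weight one.

\begin{prop}\label{ellipse}
Let $w>1$. For almost every $z$, the series $P_\alpha$ converges locally uniformly in the $z$-order, and $P_\alpha(z)=F(0)(z)$. If $F(0)$ is holomorphic, then $P_\alpha=F(0)$ on $\HH$ for almost every $z$.
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{ellipse}]
For $w>2$, the point $s=0$ lies in the region of absolute convergence of $F(s)$. So let $w\le2$. The $z$-order is the order of decreasing $\im\gamma z$. For an interval $I\subset(0,1]$ bounded away from $0$, let $B_I(z,\zeta)$ be $(1-\zeta)^{-w}$ times the sum of the terms of \eqref{poincare} with $\im\gamma z\in I$. By \eqref{taylor},
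\[B_I(z,\zeta)=\sum_{n\ge0}y^n\,\Theta_n[1_I\ell_{n,w}](z)\,\zeta^n .\]
Fix $r<1$ and a compact $K\subset\HH$, and put $|B_I|(z)=\sup_{|\zeta|\le r}|B_I(z,\zeta)|$. Proposition \ref{orth} and \eqref{laguerre}, applied with a radius larger than $\sqrt r$, give
\begin{equation}\label{block}
\int_K|B_I|^2\ll\int_Iv^{2\delta}\frac{dv}v .
\end{equation}

We use the Rademacher--Menshov argument. Cut $(2^{-m-1},2^{-m}]$ into $2^{5m}$ equal cells. Let $B^*_m$ be the maximum of $|B_I|$ over the intervals $I$ which are unions of cells and have right endpoint $2^{-m}$. Each such $I$ is a disjoint union of at most $5m+1$ dyadic blocks of cells, and there are $5m+1$ sizes of blocks. By Cauchy--Schwarz and \eqref{block},
\[\int_K(B_m^*)^2\ll(m+1)^22^{-2\delta m}.\]
So $\sum_mB_m^*<\infty$ almost everywhere, and the partial sums which end at endpoints of cells converge.

Next we show that cells eventually contain at most one term. Suppose that $\im\gamma z$ and $\im\gamma'z$ lie in the same cell for distinct cosets. Choose $\gamma$ so that $z'=\gamma z$ has real part in $[0,1)$. The lower row $(c,d)$ of $\gamma'\gamma^{-1}\in\gamma_\fa^{-1}\Gamma\gamma_\fa$ satisfies
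\[|cz'+d|=1+O(2^{-5m}),\qquad1\le|c|\ll2^m,\qquad d/c\ll1.\]
There are $O(2^{2m})$ such rows. Each confines $z'$ to a set of Euclidean area $O(2^{-5m})$, hence of hyperbolic area $O(2^{-3m})$. So these $z$ form a set of measure $O(2^{-m})$ in $\Gamma\backslash\HH$. By the Borel--Cantelli lemma, almost every $z$ lies in only finitely many of these sets.

The individual terms tend to zero locally uniformly in $\tau$. Hence, for almost every $z\in K$, the series converges uniformly on $|\zeta|\le r$. Countably many choices of $r$ and $K$ prove the first assertion.

The sum is $(1-\zeta)^w\sum_ny^np_n(z)\zeta^n$, where $p_n=\lim_{\epsilon\to0}\Theta_n[1_{v>\epsilon}\ell_{n,w}]$ locally in $L^2$. By Proposition \ref{orth}, the limit of $\Theta[1_{v>\epsilon}\phi_s]$ exists and is holomorphic for $\sigma>-\delta$. It is $F(s)$ for large $\sigma$, so $p_0=F(0)$. The same proposition lets us replace $1_{v>\epsilon}$ by $\omega_\epsilon(v)=\omega(v/\epsilon)$, and shows that the last term of
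\[R\,\Theta_n[\omega_\epsilon\ell_{n,w}]=(n+1)\Theta_{n+1}[\omega_\epsilon\ell_{n+1,w}]+\Theta_{n+1}[v\omega_\epsilon'\ell_{n,w}]\]
tends to zero. Thus $p_n=R^nF(0)/n!$ as distributions, and so almost everywhere. Setting $\zeta=0$ gives the value at $z$, and \eqref{taylor} gives the last assertion.
\end{proof}

\begin{lem}\label{poles}
Let $w=1$ and $\nu<0$, and suppose that no frequency is zero. There are $t>0$ and $\beta$ with $\mu>0$ such that $Z_\beta(s)$ and $F(s)$ have poles at $s=it$. The pole of $F$ is simple, and its residue is an eigenfunction of $\Delta_1$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{poles}]
For fixed $c$, the numbers $d/c$ in $S_{\alpha\beta}(c)$ are distinct modulo $1$. By a Vandermonde argument, $S_{\alpha\beta}(c)\ne0$ for some $c$ and some $\beta$ with $\mu>0$. Fix this $\beta$, and let $c_1$ be the least such $c$. Take a smooth bump function $\phi\ge0$ concentrated at $c_1^{-2}$. In \eqref{unfold2} at $v=1$, only $c=c_1$ and $u$ near $0$ contribute. So $\Theta[\phi][\beta]\ne0$.

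The spectrum of $\Delta_1$ is discrete, and $\Theta[\phi]$ is orthogonal to the kernel since $\nu<0$. So there is an eigenvalue $t^2>0$ whose spectral projection $\Pi$ satisfies $(\Pi\Theta[\phi])[\beta]\ne0$.

For $g$ in this eigenspace, $g[\alpha]$ is a multiple of the decaying solution $K_t$ of the differential equation satisfied by $\phi_{it}$. This equation has real coefficients, so we may take $K_t$ real. By \eqref{unfold1}, there is a fixed eigenfunction $g_t$ such that
\[\Pi\Theta[\chi]=\Big(\int_0^\infty\chi K_t\frac{dv}v\Big)g_t\]
for all smooth compactly supported $\chi$. In particular $g_t[\beta]\ne0$. When $\Theta[\chi]=\psi_{it}$, Green's formula evaluates the integral as the constant $v(\phi_{it}'K_t-\phi_{it}K_t')$. This is nonzero, because $\phi_{it}\sim v^{it}$ as $v\to0$ is not a multiple of a real function.

Hence $W(s)=(\Delta_1+s^2)^{-1}\psi_s$ has a simple pole at $it$, whose residue is a nonzero multiple of $g_t$. Integration by parts shows that $\mathcal I_\mu(v,s)$ stays bounded as $s\to it$ from the right. By \eqref{mainterm}, $Z_\beta$ has a pole too.
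\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
Take $f_\alpha$ and $G_\beta$ from the standard choice, and apply Lemma \ref{pairing}(1) to them. The right side vanishes, because $\xi_wf_\alpha\in N'$ and $\xi_{2-w}G_\beta\in N$. The left side is $a(\alpha,\beta)+b(\beta,\alpha)$, since $U\cdot U'=0$. So they form a normalized mock grid, which is unique by Proposition \ref{construct}. The same lemma gives \eqref{shadows}.

By Proposition \ref{construct}, the mock grids are exactly the families $f_\alpha+g_\alpha$, $G_\beta+h_\beta$ with $g_\alpha\in N$, $h_\beta\in N'$ and $c_{g_\alpha}(\beta)=-c_{h_\beta}(-\alpha)$. They correspond to the matrices whose rows are coefficient sequences from $N$ and whose columns are coefficient sequences from $N'$. These matrices form $N\otimes N'$.

For $k=-1$, uniqueness gives $G_\beta=f_{-\beta,\bar\rho}$. For integers $k\ge0$ we argue as in \cite{BOR}. By Bol's identity and \eqref{minus},
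\[D^{k+1}G_\beta=(-4\pi)^{-k-1}R^{k+1}G_\beta=D^{k+1}G_\beta^+.\]
This form is weakly holomorphic, with principal part $(-\nu_\beta)^{k+1}q^{-\beta}$ and no constant term. Put $h=R^kG_\beta$. For a cusp form $g$ of type $\bar\rho$ we have $\langle Rh,g\rangle v^k=2i\partial_\tau(\langle h,g\rangle v^k)$. The boundary terms in Stokes' theorem involve only positive frequencies, so they tend to zero and $(Rh,g)=0$. Uniqueness gives the formula for $D^{k+1}G_\beta$.

The assertions about Poincar\'e series follow from Propositions \ref{continue} and \ref{ellipse}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
(1) Suppose that a grid exists, and let $h\in M_{-k,\bar\rho}$. Lemma \ref{pairing}(1), applied to $f_\alpha$ and $h$, gives $c_h(-\alpha)=0$ for all $\alpha$. So $h=0$.

Conversely, suppose that $M_{-k,\bar\rho}=0$. For any real $k$, Proposition \ref{construct} applies with $U=0$, $N=S_{k+2,\rho}$ and $N'=0$. It gives weakly holomorphic forms $f_\alpha\perp N$, and forms $G_\beta$ with $\xi_{-k}G_\beta\in N$. Lemma \ref{pairing}(1) gives the duality as before. The $G_\beta$ are unique since $N'=0$, and they determine the $f_\alpha$ by duality.

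(2) There are countably many indices, so the convergence follows from Proposition \ref{ellipse}. When the grid exists, it is the normalized mock grid, and $F(0)$ is holomorphic for every index. Propositions \ref{continue} and \ref{ellipse} give the first two identities. For integral $k$, the form $f_{-\beta,\bar\rho}$ is weakly holomorphic by the preceding proof, so it equals $P_{-\beta,\bar\rho}$.

(3) Multiplying the terms of $P_\alpha(z)$ by $(\im\gamma z)^s$ gives the Dirichlet series $\Theta[v^s\phi_0](z)$. By \eqref{seed}, it differs from $F(s)(z)$ by a function holomorphic for $\sigma>-1/2$. Suppose that it converges at $s=0$. By partial summation it converges for $\sigma>0$, and for fixed $t\neq0$ it is $o(1/\sigma)$ as $\sigma\to0^+$. So the residue in Lemma \ref{poles} vanishes at $z$. That residue is a nonzero real-analytic function, so such $z$ form a null set.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main3}]
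For $w>2$ the series converges absolutely, so let $w\le2$. Recall that $F(0)=f_\alpha$.

(1) For compact $K$, put $\mathcal E(X)=\sup_{\tau\in K}|P_\alpha(\tau;X)-f_\alpha^+(\tau)|$. By Lemmas \ref{compare} and \ref{meansquare},
\[\int_1^\infty\mathcal E(X)^2X^{2\epsilon}\frac{dX}X<\infty\]
for some $\epsilon>0$. Cauchy--Schwarz gives the convergence of the Ces\`aro means. The set where $\mathcal E(X)>X^{-\epsilon}$ has finite measure for $dX/X$. Exhaust $\HH$ by compact sets, and remove a bounded part from each of the corresponding sets so that their measures are summable. Their union is $E$.

(2) Put $H=X^{1/3}$, and take $\sigma_1$ close to $\sigma_0$. For any given $\epsilon>0$, Lemma \ref{meansquare} and Cauchy--Schwarz give
\begin{equation}\label{short}
\frac1H\int_{X-H}^{X+2H}\|A(x)-M(x)\|\,dx\ll H^{-1/2}X^{2\sigma_1+1/2}\ll X^{4/3-w+\epsilon}.
\end{equation}
Apply this first in weight $2$, with the trivial multiplier system and both frequencies zero. The corresponding component of $A$ is the increasing function $A_0(X)=\sum_{c\le X}n(c)c^{-2}$, where $n(c)$ counts the double cosets with entry $c$. Since $M'\ll1/X$,
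\[A_0(X+H)-A_0(X)\le\frac1H\int_{X+H}^{X+2H}A_0-\frac1H\int_{X-H}^XA_0\ll X^{-2/3+\epsilon}.\]
Now return to $w$ and $\rho$. As $|S_{\alpha\beta}(c)|\le n(c)$, the function $A$ varies by $O(X^{4/3-w+\epsilon})$ on $[X,X+H]$, and so does $M$. Then \eqref{short} gives $\|A(X)-M(X)\|\ll X^{4/3-w+\epsilon}$. For $w>4/3$, the claim follows from Lemmas \ref{compare} and \ref{meansquare}.

(3) Here $\sigma_0=0$, and $Z$ is regular for $\sigma>0$ and at $0$. Mellin inversion and Lemma \ref{zeta} give, on the line $\sigma=1/\log X$,
\[\frac1{\log X}\int_1^X(A(x)-Z^0)\frac{dx}x=\frac1{4\pi}\int_\RR\sigma\,\frac{Z(s)-Z^0}{s^2}\,X^{2s}dt .\]
On this line $|X^{2s}|=e^2$. Choose $t_0>0$ such that $Z$ is regular for $|s|\le2t_0$. The range $|t|\le t_0$ contributes $O(\sigma\log(1/\sigma))$. For $|t|>t_0$ the integrand is $O(|t|^{-3/2})$ by Lemma \ref{zeta}, and it tends to zero unless $it$ is one of the countably many poles of $Z$. By dominated convergence the right side tends to zero. Lemma \ref{compare} now gives the formula for $f_\alpha^+$.

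Finally, suppose that no frequency is zero and that the Ces\`aro means converge locally uniformly. By Lemma \ref{compare}, each function $X^{-1}\int_1^XA_\beta(x)dx$ has a limit. Its integral against $X^{-2s-1}$ over $[1,\infty)$ is $Z_\beta(s)/(2s(2s+1))$. Hence $Z_\beta(\sigma+it)=o(1/\sigma)$ as $\sigma\to0^+$ for every $t\ne0$. This contradicts Lemma \ref{poles}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{main4}]
Take Fourier coefficients in Theorem \ref{main3}. In \eqref{partial}, the sum over $j$ is the power series of the stated Bessel term. That formula holds for $w>2$ as well.
\end{proof}

\end{document}
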